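\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}

\begin{document}

\begin{center}
{\LARGE\bf General solution of Einstein's equations for a\\[2pt] non-perfect fluid with vanishing or\\[5pt] divergence-free Weyl tensor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We integrate Einstein's equations for null radiation superposed on a non-perfect fluid of density $\rho$, longitudinal pressure $-\rho$ and transverse pressure $p\neq-\rho$. No symmetry, metric ansatz or equation of state is assumed. In every dimension $n\geq4$ we obtain all conformally flat solutions in one closed formula, built on the light cones of an arbitrary curve in Minkowski space. In four dimensions we also classify the larger class with divergence-free Weyl tensor. On an open dense set it consists of two Robinson--Trautman families and two Kundt families, and it has no twisting member. In this class a law $p=w\rho$ with non-constant density is possible only for $w=-2$, $-1/2$ and $1$. The conformally flat solutions with $w=-1/2$ are the metrics $A(u)^{-2}\eta_{ab}$, where $u$ is the retarded time of the curve. A straight time-like line gives the dark energy solutions of Ibohal, Ishwarchandra and Singh, while other curves give solutions without any Killing vector.

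\medskip\noindent
{\bf Keywords:} Exact solutions; conformally flat space-times; Codazzi tensors; Cotton gravity; dark energy.
\end{abstract}

\section{Introduction}

Many exact solutions of Einstein's equations come from the mass function of Wang and Wu [1],
\begin{equation}\label{ww}
ds^2=-\Big\{1-\frac{2M}{r}\Big\}du^2-2\,du\,dr+r^2(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2),\qquad M=\sum_j q_j(u)\,r^j .
\end{equation}
Whichever powers are kept, the source has the form
\begin{equation}\label{T}
T_{ab}=\mu\,\ell_a\ell_b-\rho\,g^E_{ab}+p\,g^F_{ab}.
\end{equation}
Here $E$ is a time-like two-plane containing the null vector $\ell$, $F$ is its orthogonal complement, and $g=g^E+g^F$. In a null tetrad this reads $\mu\ell_a\ell_b+2\rho\,\ell_{(a}n_{b)}+2p\,m_{(a}\bar m_{b)}$. For $\rho+p\neq0$ the Segre type is $[(11),2]$, or $[(11)(1,1)]$ where $\mu=0$.

Ibohal, Ishwarchandra and Singh [2] studied the term $M=m(u)r^2$, which also belongs to the families of Husain [3] and, for constant $m$, Kiselev [4]. They showed that it gives a conformally flat space-time with $w=p/\rho=-1/2$, and interpreted the source as dark energy. The equation of state alone does not imply conformal flatness, since a constant may be added to $M$; see [3--5]. Two questions therefore remain. What are all the conformally flat solutions with the source \eqref{T}? Is the value $-1/2$ an accident of the ansatz \eqref{ww}? We answer both, and in four dimensions we do so under the weaker condition
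\begin{equation}\label{div}
\nabla^aC_{abcd}=0,
\end{equation}
which is also the vacuum equation of Harada's Cotton gravity [6, 7].

The closest earlier results are the following.
\begin{itemize}
\item[(a)] The conformally flat perfect fluid, Einstein--Maxwell and pure radiation solutions are completely known [8, 9]. So are the conformally flat metrics with a parallel null direction [10].
\item[(b)] Conformally flat metrics of type $[(11)(1,1)]$ have been treated under spherical, plane or hyperbolic symmetry by Ferrando and S\'aez [11], and under local rotational isotropy by MacCallum [12].
\item[(c)] Within the ansatz \eqref{ww}, equation \eqref{div} leads to $M=M_0+m(u)r^2+q(u)r^3$ [13, 14]. Some wave solutions of \eqref{div} are given in [15].
\item[(d)] Type D solutions of \eqref{div} with a real Weyl eigenvalue are conformal to products of two surfaces [16]; Riemannian metrics of this kind appear in [17]. For general Robinson--Trautman and Kundt metrics, the conditions for each Petrov type are listed in [18].
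\end{itemize}
Each of these starts from a different or more special source, or from an assumed symmetry, holonomy, Petrov type or null congruence. To our knowledge the general solution for the source \eqref{T} has not been given before, even in the conformally flat case.

Section 2 constructs adapted coordinates and finds the conformally flat solutions. Section 3 integrates \eqref{div}, Section 4 treats the equation of state, and Section 5 concludes. The curvature calculation is in Appendix A.

All fields are smooth and all results are local. We use the signature $(-+\dots+)$, opposite to that of [2], and the equations $R_{ab}-\frac12Rg_{ab}=KT_{ab}$. A cosmological constant is included in $\rho$ and $p$, and a dot means $d/du$. Our results are the following four theorems.

\begin{theorem}
A space-time of dimension $n\geq4$ is conformally flat and has a source \eqref{T} with $\rho+p\neq0$ if and only if, near each point, its metric is
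\begin{equation}\label{cf}
ds^2=\frac{\eta_{ab}\,dx^adx^b}{\{A(u)+B(u)\cdot X\}^2},\qquad X=x-z(u),\qquad X\cdot X=0 .
\end{equation}
The last equation defines $u(x)$, on a region where $\dot z\cdot X\neq0$. The curve $z(u)$, the function $A(u)$ and the vector $B(u)$ are arbitrary, apart from $\dot A\neq B\cdot\dot z$.
\end{theorem}

We call a four-dimensional solution of \eqref{T} and \eqref{div} with $\rho+p\neq0$ a {\it DFW} (divergence-free Weyl) space-time, and describe its fluid by two functions $\alpha,\beta$:
\begin{equation}\label{rp}
K\rho=2\alpha+4\beta,\qquad Kp=-4\alpha-2\beta .
\end{equation}
Let $\Pi$ be a real polynomial of degree three with constant coefficients. A {\it $\Pi$-surface} is a Riemannian two-metric $\gamma_0$ together with a function $y$, of one of two kinds. Either $\gamma_0=dy^2/\Pi(y)+\Pi(y)\,d\varphi^2$, or $y$ is a constant multiple root of $\Pi$ and $\gamma_0$ has constant curvature $-\frac12\Pi''(y)$.

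\begin{theorem}
In a DFW space-time the vector $\ell$ is geodesic, shear-free and twist-free. Near each point of an open dense set the metric is one of the following, and each of these is a DFW space-time.

\smallskip\noindent
{\rm(i)} Expanding, Petrov type D. For a $\Pi$-surface and functions $m(u)\neq0$, $q(u)$,
\begin{equation}\label{f1}
ds^2=\frac{2\,du\,d\xi+\{\Pi(\xi)+2m\xi+2q\}\,du^2+\gamma_0}{(\xi-y)^2},\qquad \alpha=my+q,\quad\beta=m\xi+q .
\end{equation}
{\rm(ii)} Expanding, type N or O:
\begin{gather}
ds^2=-\{\epsilon-2r(\ln P)_{,u}-2mr-2\alpha r^2\}\,du^2-2\,du\,dr+2r^2P^{-2}d\zeta\,d\bar\zeta,\label{f2}\\
P=\frac{1+\frac12\epsilon f\bar f}{|f_{,\zeta}|},\qquad
\alpha=\frac{q_0+q_1f+\bar q_1\bar f+q_2f\bar f}{1+\frac12\epsilon f\bar f},\qquad \beta=\alpha+\frac mr .\label{f2b}
\end{gather}
Here $f(u,\zeta)$ is holomorphic in $\zeta$ with $f_{,\zeta}\neq0$. The real $\epsilon$, $m\neq0$, $q_0$, $q_2$ and the complex $q_1$ are functions of $u$.

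\smallskip\noindent
{\rm(iii)} Non-expanding, type II or D. For a $\Pi$-surface and a function $\xi(u)$ with $\Pi'(\xi)\neq0$,
\begin{equation}\label{f3}
ds^2=\frac{2\,du\,dv+\{\frac12\Pi''(\xi)v^2+U\}\,du^2+\gamma_0}{(\xi-y)^2},\qquad
(\xi-y)\Delta_0U+2D_0y\cdot D_0U=\Pi'(\xi)U .
\end{equation}
Here $U_{,v}=0$, the operators $D_0,\Delta_0$ belong to $\gamma_0$, $\beta=-\frac12\Pi(\xi)$ and $\alpha=\beta+\frac12(\xi-y)\Pi'(\xi)$.

\smallskip\noindent
{\rm(iv)} Non-expanding, type N or O. In the notation of \eqref{cf}, with $B\cdot\dot z\neq0$,
\begin{equation}\label{f4}
ds^2=\frac{\eta_{ab}\,dx^adx^b}{(B\cdot X)^2}+\frac{\dot z\cdot X}{B\cdot X}\,\psi\,du^2,\qquad \tilde\Delta\psi=2(B\cdot B)\,\psi .
\end{equation}
Here $\psi$ is constant along the generators of the cones $u=$ const, and $\tilde\Delta$ is the Laplacian of their sections, which have curvature $-B\cdot B$.
\end{theorem}

\begin{theorem}
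If a connected DFW space-time obeys $p=w\rho$ with $w$ constant and $\rho$ not constant, then $w=-2$, $-\frac12$ or $1$. All three values occur among the conformally flat solutions.
\end{theorem}

\begin{theorem}
Let a DFW space-time have $w=-\frac12$ and a density which is constant on no open set; the second condition is automatic if $C_{abcd}=0$. Near each point of an open dense set the metric is one of the following:

\smallskip\noindent
{\rm(a)} $A(u)^{-2}$ times a Robinson--Trautman vacuum metric of type N or O, with $\dot A\neq0$;

\smallskip\noindent
{\rm(b)} with constants $\epsilon$, $M_0$, a function $m(u)\neq0$ and a fixed two-metric $d\Sigma^2_\epsilon$ of curvature $\epsilon$,
\begin{equation}\label{bh}
ds^2=-\{\epsilon-2M_0/r-2m(u)r\}\,du^2-2\,du\,dr+r^2d\Sigma_\epsilon^2 .
\end{equation}
The conformally flat ones among them are exactly the metrics \eqref{cf} with $B=0$. If $\mu=0$, the metric is \eqref{bh} with constant $m$.
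\end{theorem}

Theorem 1 replaces the single function $m(u)$ of [2] by the general solution. Theorem 2 adds black holes, accelerated black holes and gravitational waves. The expanding families are explicit, and each non-expanding family contains one linear equation on a two-surface. Theorem 3 shows that $-1/2$ is the only possible value in the range $-1<w<1$. Theorem 4 gives the exact relation between this value and conformal flatness, and its last sentence is a Birkhoff theorem in which the symmetry is a conclusion.

\section{Conformally flat solutions admitting non-perfect fluid}

In this section $n\geq4$ is arbitrary. The Schouten tensor $S_{ab}=\frac1{n-2}\{R_{ab}-\frac{R}{2(n-1)}g_{ab}\}$ satisfies $KT_{ab}=(n-2)(S_{ab}-S^c{}_c\,g_{ab})$. Hence \eqref{T} is equivalent to
\begin{equation}\label{S}
S_{ab}=\alpha\,g^E_{ab}+\beta\,g^F_{ab}+\nu\,\ell_a\ell_b,
\end{equation}
where
\[
K\rho=(n-2)\{\alpha+(n-2)\beta\},\qquad Kp=-(n-2)\{2\alpha+(n-3)\beta\},\qquad K\mu=(n-2)\nu .
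\]
We put
\[
\Omega=\beta-\alpha=\frac{K(\rho+p)}{n-2}\neq0 .
\]
By the Bianchi identities, \eqref{div} is equivalent to the Codazzi equation $\nabla_aS_{bc}=\nabla_bS_{ac}$.

\head{Adapted coordinates}
We claim that a tensor \eqref{S} with $\Omega\neq0$ obeys the Codazzi equation if and only if there are local coordinates $(u,v,x^i)$ in which, after a rescaling of $\ell$,
\begin{equation}\label{can}
g=\Omega^{-2}\{h+W\,du^2+\gamma_{ij}\,dx^idx^j\},\quad h=2\,du\,dv+H(u,v)\,du^2,\quad \ell_a=u_{,a},\quad W=2\Omega\nu,
\end{equation}
the plane $E$ is spanned by $\partial_u,\partial_v$, and
\begin{gather}
\beta=\beta(u,v),\qquad \alpha=\alpha(u,x),\qquad \gamma=\gamma(u,x),\label{dep}\\
\gamma_{ij,u}=2\theta\gamma_{ij},\qquad W_{,v}=-2\theta,\qquad \alpha_{,u}+\Omega\theta+\tfrac12W\beta_{,v}=0\label{cod}
\end{gather}
for a function $\theta(u,x)$. For diagonalizable Codazzi tensors in Riemannian geometry the corresponding splitting is known [19, 20], and our first step is taken from there. The term $W$ accounts for the Jordan block.

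Regard $Q=S-\beta I$ as an endomorphism. It vanishes on $F$ and is invertible on $E$, with $Q\ell=-\Omega\ell$. The Codazzi equation reads
\begin{equation}\label{Q}
\nabla_Y(QZ)-\nabla_Z(QY)-Q[Y,Z]=Z(\beta)Y-Y(\beta)Z .
\end{equation}
For $Y,Z\in F$ the left side lies in $E$ and the right side in $F$, so both vanish. Since $\dim F\geq2$, the distribution $F$ is integrable and $\beta$ is constant on its leaves.

Define $h(Y,Z)=g(QY,QZ)$. For $Y\in F$ and any $Z$, equation \eqref{Q} gives
\[
(\mathcal L_Yh)(Z,Z)=2g\big(\nabla_Y(QZ)-Q[Y,Z],\,QZ\big)=2Z(\beta)\,g(Y,QZ)=0 .
\]
Thus $h$ descends to a Lorentzian metric on the two-dimensional space of leaves. Since $h(\ell,\cdot)=\Omega^2g(\ell,\cdot)$, the vector $\ell$ projects to one of the two null direction fields of $h$. Choose $u$ constant along this field, and $v$ so that $h$ has the form in \eqref{can}. Then $\ell_a$ is proportional to $u_{,a}$. We normalize $\ell_a=u_{,a}$, so that $\nabla_\ell\ell=0$.

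Take $Z\in E$ with $g(\ell,Z)=1$, so that $SZ=\alpha Z+\nu\ell$. The Codazzi equation for the pair $\ell,Z$ is
\begin{equation}\label{EE}
(S-\alpha I)[\ell,Z]=\ell(\alpha)\,Z+\{\ell(\nu)-Z(\alpha)\}\,\ell .
\end{equation}
Its $F$-component shows that $E$ is integrable, and we choose $x^i$ constant on the leaves of $E$. As $h=\Omega^2g^E-2\Omega\nu\,du^2$, we obtain \eqref{can}, with $\ell=\Omega^2\partial_v$. For $Z=\partial_u$ the left side of \eqref{EE} vanishes, and \eqref{EE} reduces to
\begin{equation}\label{EE2}
\alpha_{,v}=0,\qquad \Omega W_{,v}=2\alpha_{,u}+W\beta_{,v}.
\end{equation}

For $Y=\partial_i$ and $Z=\partial_v$ or $\partial_u$, the $F$-component of \eqref{Q} is $(QZ)(g_{ij})=2Z(\beta)g_{ij}$. Inserting $Q\partial_v=-\Omega\partial_v$ and $Q\partial_u=-\Omega\partial_u+\frac12\Omega W\partial_v$ gives
\[
\gamma_{ij,v}=0,\qquad \Omega\gamma_{ij,u}=-(2\alpha_{,u}+W\beta_{,v})\gamma_{ij}.
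\]
Together with \eqref{EE2}, these are \eqref{dep} and \eqref{cod}.

For the converse, the only components of \eqref{Q} not yet accounted for are $g(\nabla_i(QZ),QZ')=0$ for $Z,Z'\in\{\partial_u,\partial_v\}$. This expression is skew in $Z,Z'$, because $h$ is independent of $x^i$. It vanishes for $Z=\partial_v$, because $Q\partial_v=-\Omega^{-1}\ell$, while $\nabla_i\ell_v=0$ and $\nabla_i\ell_u=\Omega_{,i}/\Omega$. Hence it vanishes altogether, and the claim is proved.

The vector $\ell$ is a null gradient and $\gamma_{ij,v}=0$. It is therefore geodesic, twist-free and shear-free, which is the first statement of Theorem 2. Its expansion vanishes exactly where $\beta_{,v}=0$.

\head{The conformal factor}
Now let $g=\phi^{-2}\eta$, so that \eqref{div} holds. We work in a coordinate box of $(u,v,x^i)$ about a given point, at which $v=v_0$. Products and raised indices on $\phi$ refer to $\eta$. The Schouten endomorphism is
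\begin{equation}\label{Sphi}
S^a{}_b=\phi\,\phi^{,a}{}_{,b}-\tfrac12(d\phi\cdot d\phi)\,\delta^a_b .
\end{equation}
Define $\sigma$ by $\beta=\phi\sigma-\frac12d\phi\cdot d\phi$. The Hessian of $\phi$ is then $\sigma I+Q/\phi$. For $Y\in F$ this gives $Y(\beta)=\phi\,Y(\sigma)$, so $\sigma=\sigma(u,v)$.

In the manner of Cartan's envelopes of spheres [21], we attach to each point $x$ a quadratic function of a second point $\tilde x$:
\[
\Phi_x(\tilde x)=\phi(x)+d\phi_x(\tilde x-x)+\tfrac12\sigma(x)\,(\tilde x-x)^2 .
\]
Its derivative with respect to $x$ along $Y$ is
\begin{equation}\label{dPhi}
Y(\Phi)(\tilde x)=\phi^{-1}\,QY\cdot(\tilde x-x)+\tfrac12Y(\sigma)\,(\tilde x-x)^2 .
\end{equation}
This vanishes for $Y\in F$, so we may write $\Phi=\Phi(u,v;\tilde x)$.

For $Y=\partial_v$ the vector $QY$ is a non-zero multiple of $\ell$. Hence $\Phi_{,v}(u,v;\cdot)$ vanishes on the straight null line tangent to $\ell$ at $x$, and this is true for every $x$ in the leaf $(u,v)$. The rays of $\ell$ are null geodesics, so they are segments of these lines, and they sweep out the hypersurface $N_u$ on which $u$ is constant. Therefore $\Phi_{,v}(u,v;\cdot)$ vanishes on $N_u$ for every $v$. Since $\Phi_x(x)=\phi(x)$, it follows that
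\begin{equation}\label{onN}
\phi(x)=\Phi(u,v_0;x)\qquad\text{for all }x\in N_u .
\end{equation}

By \eqref{dPhi}, the zero set of $\Phi_{,v}$ is a light cone if $\sigma_{,v}\neq0$ and a null hyperplane if $\sigma_{,v}=0$. Suppose the second case occurs at the given point. We then change the flat metric by an inversion whose centre is off the hyperplane and not null separated from the point. This turns the hyperplane into a cone, so we may assume $\sigma_{,v}\neq0$ near the point.

Each $N_u$ now lies in a light cone. Its vertex $z(u)=x-Q\partial_v/(\phi\,\sigma_{,v})$, evaluated on the leaf $(u,v_0)$, is smooth in $u$ and different from $x$. Expand $\Phi(u,v_0;x)$ in powers of $X=x-z(u)$. The quadratic term vanishes on the cone, and \eqref{onN} becomes $\phi=A(u)+B(u)\cdot X$. Differentiating $X\cdot X=0$ gives $X_a=(\dot z\cdot X)u_{,a}$, so $\dot z\cdot X\neq0$.

\head{Energy density and pressure}
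Conversely, let $\phi=A+B\cdot X$ with any $A,B,z$, and put
\[
\varrho=-\dot z\cdot X,\qquad \delta=B\cdot\dot z-\dot A,\qquad \sigma=\frac{\delta-\dot B\cdot X}{\varrho},\qquad V=\frac{\sigma\dot z-\dot B}{\varrho}.
\]
Using $u_{,a}=-X_a/\varrho$, we find
\[
\phi_{,a}=B_a+\sigma X_a,\qquad
\phi_{,ab}=\sigma\eta_{ab}+2V_{(a}X_{b)}-\varrho^{-1}\sigma_{,u}X_aX_b,\qquad V\cdot X=-\delta/\varrho,
\]
where $\sigma_{,u}$ is taken at fixed $x^a$.

If $\delta=0$, the Hessian minus $\sigma I$ is nilpotent. Then $S$ has a single eigenvalue, which is incompatible with $\Omega\neq0$. If $\delta\neq0$, the vectors $X$ and $V$ span an invariant time-like plane $E$ with the null eigenvector $X$, and the Hessian is $\sigma I$ on $E^\perp$. By \eqref{Sphi}, $S$ then has the form \eqref{S}, with
\begin{equation}\label{ab}
\beta=A\sigma-\tfrac12B\cdot B,\qquad \Omega=\beta-\alpha=\phi\,\delta/\varrho\neq0 .
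\end{equation}
This proves Theorem 1.

Along a ray, $\delta/\varrho$ varies while $\dot B\cdot X/\varrho$ stays constant. Hence the solution is non-expanding exactly when $A=0$.

\section{Solutions with divergence-free Weyl tensor}

From now on $n=4$. Given \eqref{can}--\eqref{cod}, it remains to require that \eqref{S} be the Schouten tensor of $g$. Let $D$, $\Delta$ and $k$ be the covariant derivative, Laplacian and Gaussian curvature of $\gamma$. Let $\kappa=\frac12H_{,vv}$ be the curvature of $h$.

\head{Field equations}
Appendix A shows that the requirement is equivalent to $\beta_{,vv}=0$ and
\begin{gather}
\Omega\,D_iD_j\alpha=\big\{\tfrac16(2k-\kappa)\Omega^2-\tfrac12|d\beta|^2-\tfrac12|D\alpha|^2-\beta\big\}\gamma_{ij},\label{eij}\\
\tfrac16(2\kappa-k)\Omega^2+\tfrac12\Omega\,\Box\beta-\tfrac12|d\beta|^2-\tfrac12|D\alpha|^2=\alpha,\label{euv}\\
\Omega\,\Delta W+2D\alpha\cdot DW+(2+\Box\beta)W=4\mathcal N,\label{euu}
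\end{gather}
where
\begin{gather*}
|d\beta|^2=2\beta_{,u}\beta_{,v}-H\beta_{,v}^2,\qquad \Box\beta=2\beta_{,uv}-H_{,v}\beta_{,v},\\
\mathcal N=\beta_{,uu}+\tfrac12H_{,v}\beta_{,u}-\tfrac12H_{,u}\beta_{,v}-H\beta_{,uv}.
\end{gather*}

Define $c$ by $k+\kappa=3c\,\Omega$, and introduce the polynomial
\begin{equation}\label{G}
G(t)=|D\alpha|^2+\Delta\alpha\,(t-\alpha)-k\,(t-\alpha)^2+c\,(t-\alpha)^3
\end{equation}
in an auxiliary variable $t$. A prime on $G$ means $\partial/\partial t$. Solving \eqref{eij} and \eqref{euv} for $|d\beta|^2$ and $\Box\beta$ puts them in the form
\begin{align}
|D\alpha|^2&=G(\alpha),& D_iD_j\alpha&=\tfrac12G'(\alpha)\gamma_{ij},& k&=-\tfrac12G''(\alpha),\label{Ga}\\
|d\beta|^2&=-G(\beta)-2\beta,& \Box\beta&=-G'(\beta)-2,& \kappa&=\tfrac12G''(\beta).\label{Gb}
\end{align}

The coefficients of $G$ depend on $u$ alone. Indeed, by \eqref{Gb} the values $G(\beta)$, $G'(\beta)$ and $G''(\beta)$ are independent of $x^i$, so $G_{,i}(t)=c_{,i}(t-\beta)^3$. On the other hand \eqref{G} and \eqref{Ga} give $G_{,i}(\alpha)=D_i|D\alpha|^2-\Delta\alpha\,\alpha_{,i}=0$. Since $\Omega\neq0$, we get $c_{,i}=0$.

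Similarly, \eqref{G} gives $G_{,v}(t)=c_{,v}(t-\alpha)^3$. Because $\beta_{,vv}=0$, we have $(|d\beta|^2)_{,v}=\beta_{,v}\Box\beta$, and then \eqref{Gb} gives $G_{,v}(\beta)=0$. So $c_{,v}=0$ as well.

Thus \eqref{eij} and \eqref{euv} hold exactly when \eqref{Ga} and \eqref{Gb} hold for some polynomial $G(u,t)$ of degree at most three in $t$. Its cubic coefficient is $c(u)$.

\head{The last field equation}
Put $\omega=t-\alpha$ and $J(t)=\alpha_{,u}+\omega\theta$. We shall use the identity
\begin{equation}\label{id}
\omega\,\Delta J+2D\alpha\cdot DJ-G'J-G_{,u}=-(\dot c+3\theta c)\,\omega^3,
\end{equation}
valid for every $t$. To prove it, write \eqref{G} as $\sum c_j\omega^j$. Then $G_{,u}+G'J=\sum(c_{j,u}+j\theta c_j)\omega^j$. From $\gamma_{,u}=2\theta\gamma$ we have
\begin{equation}\label{var}
(|D\alpha|^2)_{,u}=2D\alpha\cdot D\alpha_{,u}-2\theta|D\alpha|^2,\quad
(\Delta\alpha)_{,u}=\Delta(\alpha_{,u})-2\theta\Delta\alpha,\quad k_{,u}=-\Delta\theta-2\theta k .
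\end{equation}
So the terms with $j\leq2$ add up to
\[
2D\alpha\cdot D\alpha_{,u}-2\theta|D\alpha|^2+\omega\{\Delta(\alpha_{,u})-\theta\Delta\alpha\}+\omega^2\Delta\theta,
\]
which equals $\omega\Delta J+2D\alpha\cdot DJ$. This proves \eqref{id}.

We now restrict to neighbourhoods on which each of $\beta_{,v}$, $c$ and $D\alpha$ is either identically zero or nowhere zero. Their union is open and dense. The form of $h$ is preserved by the changes
\begin{equation}\label{gauge}
d\tilde u=\chi(u)\,du,\qquad v=\chi(u)\,\tilde v+v_1(u).
\end{equation}

{\it Expanding case.} Here $\beta$ is linear in $v$ with $\beta_{,v}\neq0$, so \eqref{gauge} allows $\beta=v$. Equations \eqref{Gb} and the last two of \eqref{cod} are then equivalent to
\begin{equation}\label{exp}
H=G(u,v)+2v,\qquad W=-2J(v).
\end{equation}
Also $2+\Box\beta=-G'$ and $\mathcal N=-\frac12G_{,u}$. By \eqref{id} at $t=v$, equation \eqref{euu} is equivalent to
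\begin{equation}\label{c}
\dot c+3\theta c=0 .
\end{equation}

{\it Non-expanding case.} Here $\beta=\beta(u)$. Equations \eqref{Gb} and the last of \eqref{cod} say
\begin{equation}\label{nonexp}
G(\beta)=-2\beta,\qquad G'(\beta)=-2,\qquad \kappa=\tfrac12G''(\beta),\qquad J(t)=(t-\beta)\theta .
\end{equation}
Differentiating the first two gives $G_{,u}(\beta)=0$ and $G'_{,u}(\beta)=-2\kappa\dot\beta$. So \eqref{id} at $t=\beta$ again yields \eqref{c}. Its $t$-derivative at $t=\beta$ yields
\[
L\theta=-2\kappa\dot\beta,\qquad L:=\Omega\Delta+2D\alpha\cdot D+2 .
\]
Since $\kappa=\kappa(u)$, the function $H$ is quadratic in $v$. In \eqref{gauge}, a Riccati equation for $v_1$ removes its constant term and a linear equation for $\chi$ removes its linear term. We may thus take $H=\kappa v^2$. Equation \eqref{euu} is then $LW=4\ddot\beta+4\kappa\dot\beta v$, and its general solution with $W_{,v}=-2\theta$ is
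\begin{equation}\label{WU}
W=-2\theta v+2\ddot\beta+U(u,x),\qquad LU=0 .
\end{equation}

\head{Weyl tensor}
In a null tetrad adapted to $\ell$, $E$ and $F$, Appendix A gives
\begin{equation}\label{weyl}
\Psi_0=\Psi_1=\Psi_3=0,\qquad \Psi_2\propto c,\qquad \Psi_4\propto(DDW)^\circ,
\end{equation}
where the factors are non-zero and $^\circ$ denotes the trace-free part. Differentiating $(DD\alpha)^\circ=0$ with respect to $u$ gives $(D_iD_j\alpha_{,u}-2\theta_{,(i}\alpha_{,j)})^\circ=0$, and hence
\[
(DDJ)^\circ=\omega\,(DD\theta)^\circ .
\]
In the expanding case, therefore, $\Psi_4\propto(DD\theta)^\circ$. In the non-expanding case $J(\beta)=0$ forces $(DD\theta)^\circ=0$, so $\Psi_4\propto(DDU)^\circ$.

\head{Solutions with $c\neq0$}
By \eqref{c}, $\theta=\dot m/m$ with $m(u)=c^{-1/3}$. Hence $\gamma=m^2\gamma_0$ for a fixed metric $\gamma_0$, whose curvature we call $k_0(x)$. The equation $k=-\frac12G''(\alpha)$ gives $\alpha=my+q(u)$ with $y=-k_0/3$. By \eqref{G},
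\[
\Pi(t):=G(u,mt+q)=|D_0y|^2+\Delta_0y\,(t-y)-k_0(t-y)^2+(t-y)^3 .
\]
The first expression is independent of $x^i$ and the second of $u$, so $\Pi$ has constant coefficients. Equations \eqref{Ga} become
\begin{equation}\label{Pi}
|D_0y|^2=\Pi(y),\qquad D_0D_0y=\tfrac12\Pi'(y)\gamma_0,\qquad k_0=-\tfrac12\Pi''(y).
\end{equation}
If $dy\neq0$, these show that $*dy/\Pi(y)$ is closed, and calling it $d\varphi$ gives the first kind of $\Pi$-surface. If $y$ is constant we have the second kind.

Conversely, every $\Pi$-surface satisfies \eqref{Pi}. For any $m(u)\neq0$ and $q(u)$, the data $\gamma=m^2\gamma_0$, $\alpha=my+q$ and $G=\Pi((t-q)/m)$ then satisfy \eqref{Ga} and \eqref{c}.

Write $\beta=m\xi+q$, so that $\Omega=m(\xi-y)$ and $J(\beta)=\dot m\xi+\dot q$. In the expanding case $\xi$ is a coordinate, and \eqref{exp} gives
\[
h+W\,du^2=2m\,du\,d\xi+\{\Pi(\xi)+2m\xi+2q\}\,du^2 .
\]
Taking $\int du/m$ as the new $u$ gives \eqref{f1}. The type is D, because $D\theta=0$.

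In the non-expanding case, \eqref{nonexp} gives $\beta=-\frac12\Pi(\xi)$, $m=-\frac12\Pi'(\xi)$ and $m^2\kappa=\frac12\Pi''(\xi)$. The remaining condition $J(\beta)=\dot\beta-m\dot\xi=0$ then holds for every function $\xi(u)$. Apart from the term $U$, the two-metric $m^{-2}(h+W\,du^2)$ is independent of $x^i$ and has curvature $m^2\kappa$. After $v\to m^2v$, a change \eqref{gauge} reduces it to $2\,du\,dv+m^2\kappa v^2du^2$. These changes only multiply $U$ by a function of $u$, and the result is \eqref{f3}.

\head{Solutions with $c=0$}
Now \eqref{c} is empty and $k=k(u)$. Equations \eqref{Ga} reduce to this and $(DD\alpha)^\circ=0$. Indeed, these two conditions imply $D\Delta\alpha=-2kD\alpha$ by the Ricci identity, and also $D|D\alpha|^2=\Delta\alpha\,D\alpha$, so that \eqref{G} is independent of $x^i$.

In the expanding case put $v=\alpha+1/r$. Then \eqref{can} and \eqref{exp} give
\[
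\begin{split}
g={}&-\{k+(2\theta-\Delta\alpha)r-2r-2\alpha r^2\}du^2-2\,du\,dr\\
&+r^2\gamma_{ij}(dx^i+D^i\alpha\,du)(dx^j+D^j\alpha\,du).
\end{split}
\]
Pass to transverse coordinates that are constant along $\partial_u-D^i\alpha\,\partial_i$. In them the cross terms disappear and $\gamma_{,u}=(2\theta-\Delta\alpha)\gamma$. The conformal class is thus fixed, so $\gamma=2P^{-2}d\zeta\,d\bar\zeta$ with $2\theta-\Delta\alpha=-2(\ln P)_{,u}$.

This is \eqref{f2} with $m=1$. The substitution $du\to m\,du$, $r\to r/m$, $P\to P/|m|$ restores an arbitrary $m(u)$, with $\epsilon=m^2k$. Each step can be reversed. Liouville's formula for metrics of constant curvature gives $P$ in \eqref{f2b}. In the coordinate $f$ the condition $(DD\alpha)^\circ=0$ reads $\partial_f^2\{(1+\frac12\epsilon f\bar f)\alpha\}=0$, which gives $\alpha$ in \eqref{f2b}.

Since $\Delta\alpha+2k\alpha$ depends only on $u$, the solution \eqref{f2} is conformally flat exactly when
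\begin{equation}\label{flat}
\big(DD(\ln P)_{,u}\big)^\circ=0 .
\end{equation}

In the non-expanding case the solution with $U=0$ is conformally flat by \eqref{weyl}. By Section 2 it is \eqref{cf} with $A=0$. From \eqref{nonexp}, $G=-2t+\kappa(t-\beta)^2$, so
\[
|D\Omega|^2=-2\alpha+\kappa\Omega^2,\qquad \Delta\Omega=2+2\kappa\Omega,\qquad k=-\kappa .
\]
The sections $\Omega^{-2}\gamma$ therefore have curvature $k\Omega^2+\Omega\Delta\Omega-|D\Omega|^2=2\beta$, and
\[
L(\Omega\psi)=\Omega^2\Delta\psi+(\Omega\Delta\Omega-2|D\Omega|^2+2\Omega)\psi=\tilde\Delta\psi+4\beta\psi .
\]
The term $U=\Omega\psi$ adds $\Omega^{-1}\psi\,du^2$ to the metric. Inserting \eqref{ab} and absorbing a function of $u$ in $\psi$, we obtain \eqref{f4}. Conversely, \eqref{f4} arises from a solution by adding an element of the kernel of $L$ to $W$, so it is again a solution. The Petrov types follow from \eqref{weyl}. This completes the proof of Theorem 2.

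\section{Solutions with negative pressure}

\head{Equation of state}
If $p=w\rho$, then $\rho\neq0$, $w\neq-1$, and \eqref{rp} gives
\begin{equation}\label{w}
\alpha=-\tfrac16(1+2w)K\rho,\qquad \beta=\tfrac16(2+w)K\rho,\qquad \Omega=\tfrac12(1+w)K\rho .
\end{equation}
Suppose $w\neq-\frac12,-2$. Then $\alpha$ and $\beta$ are non-zero multiples of $\rho$, so by \eqref{dep} both depend on $u$ alone. Whenever $\alpha$ and $\beta$ depend on $u$ alone, equations \eqref{G}, \eqref{Gb}, \eqref{cod} and \eqref{var} give
\begin{equation}\label{hom}
k\Omega^2=K\rho,\qquad c\,\Omega^3=2(\alpha+\beta),\qquad \theta=-\dot\alpha/\Omega,\qquad \dot k=-2\theta k .
\end{equation}
Here $k$ is proportional to $1/\rho$, and the last equation becomes
\[
-\frac{\dot\rho}{\rho}=-\frac{2(1+2w)}{3(1+w)}\,\frac{\dot\rho}{\rho},\qquad\text{that is,}\qquad (w-1)\dot\rho=0 .
\]
A non-constant density therefore requires $w=1$.

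The three values are realized by \eqref{cf}, as \eqref{ab} shows:
\begin{itemize}
\item[(a)] $B=0$ gives $\alpha=0$, so $w=-\frac12$ and $K\rho=-4A\dot A/\varrho$;
\item[(b)] $A=0$ with $B$ null gives $\beta=0$, so $w=-2$ and $K\rho=2\delta\,(B\cdot X)/(\dot z\cdot X)$;
\item[(c)] $A=0$, $\dot z\cdot\dot z=-1$ and $B=\lambda(u)\dot z$ give $\beta=-\alpha$, so $w=1$ and $K\rho=\lambda(u)^2$.
\end{itemize}
This proves Theorem 3. Its hypothesis on $\rho$ is needed, since products of two surfaces of constant curvature realize every $w\neq-1$.

\head{The solutions with $w=-1/2$}
These have $\alpha=0$. On a non-expanding open set, \eqref{hom} gives $\theta=0$, a constant $k=4/\beta$, and $c=2/\beta^2\neq0$. The density is then constant and the Weyl tensor is non-zero. On an expanding open set $K\rho=4\beta$ varies along the rays. So the hypothesis of Theorem 4 holds for conformally flat solutions, and it leaves only the families (i) and (ii).

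In family (i), $\alpha=0$ makes $y$ constant. A common shift of $\xi$ and $y$ gives $y=q=0$ and $\Pi=2M_0\xi^3-\epsilon\xi^2$. With $\xi=1/r$ this is \eqref{bh}.

In family (ii) with $\alpha=0$, put
\[
A=\exp\Big(-\!\int m\,du\Big),\qquad d\tilde u=A\,du,\qquad \tilde r=Ar .
\]
Then $A\,dr=d\tilde r+mr\,d\tilde u$, and
\[
A^2ds^2=-\{\epsilon-2\tilde r(\ln P)_{,\tilde u}\}\,d\tilde u^2-2\,d\tilde u\,d\tilde r+2\tilde r^2P^{-2}d\zeta\,d\bar\zeta .
\]
Here $2P^{-2}d\zeta\,d\bar\zeta$ has curvature $\epsilon(\tilde u)$, so the right side is the general Robinson--Trautman vacuum metric of type N or O [8, \S28.1].

If $g$ is conformally flat, this vacuum metric is flat, and in Section 2 we may take $\phi=A(u)$. Then $\sigma=\beta/A$ has $\sigma_{,v}\neq0$, so the hypersurfaces $N_u$ are cones without any inversion. The metric is thus \eqref{cf} with $B=0$. The converse is example (a) above.

Finally let $\mu=0$. Then $W=0$, and \eqref{exp} gives $\theta=0$. Hence $\gamma$ is independent of $u$, and $c$ is constant by \eqref{c}. The curvature $k=-\frac12G''(0)$ is independent of both $x^i$ and $u$. So $H=2v-kv^2+cv^3$ has constant coefficients, and $v=1/r$ gives \eqref{bh} with $m=1$. A constant rescaling restores any constant $m$. This proves Theorem 4.

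\head{An accelerated solution}
Let $e(u)$ be a future unit time-like vector of Minkowski space, and put $\mathcal V=-e\cdot(1,\mathbf n)$, where $\mathbf n(\vartheta,\varphi)$ runs over the unit sphere. As in Kinnersley's rocket [22], the metric $\mathcal V^{-2}(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2)$ is the unit sphere of directions in the rest frame of $e$. In that frame $\mathcal V_{,u}/\mathcal V$ is a first spherical harmonic, of amplitude $a=(\dot e\cdot\dot e)^{1/2}$. So \eqref{flat} holds, and
\begin{equation}\label{rocket}
ds^2=-\Big\{1-2r\frac{\mathcal V_{,u}}{\mathcal V}-2m(u)r\Big\}du^2-2\,du\,dr+\frac{r^2}{\mathcal V^2}(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2)
\end{equation}
is conformally flat. The null coordinate of \eqref{exp} is here $\int m\,du$. With respect to it $\nu=-\theta$, where $\theta=m^{-1}(\dot m/m-\mathcal V_{,u}/\mathcal V)$. Returning to $\ell_a=u_{,a}$, we get
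\begin{equation}\label{src}
\rho=\frac{4m}{Kr},\qquad p=-\frac{2m}{Kr},\qquad \mu=\frac2K\Big(m\frac{\mathcal V_{,u}}{\mathcal V}-\dot m\Big).
\end{equation}
For constant $e$ these are the solutions of [2].

The gauge \eqref{exp} normalizes $\ell$ invariantly, by $\ell(\beta)=\Omega^2$. Hence $\beta=m/r$, $k=m^{-2}$, $\theta$ and $m^{-1}\theta_{,u}$ are scalar invariants; the last is the ratio of $d\theta$ to $\ell_a dx^a$ on $E$. Suppose that $\dot m\neq0$ and that $e,\dot e,\ddot e$ are linearly independent. Then $\mathcal V_{,u}/\mathcal V$ and $\mathcal V_{,uu}/\mathcal V$ are independent functions on the sphere. The four invariants are functionally independent on a dense set, and \eqref{rocket} has no Killing vector.

\head{Energy conditions}
The tensor \eqref{T} satisfies the dominant energy condition exactly when $\mu\geq0$ and $\rho\geq|p|$. By \eqref{src}, the solution \eqref{rocket} satisfies it in all directions if and only if
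\[
m>0,\qquad \dot m\leq-a\,m .
\]
Acceleration thus requires $m$ to decrease. For a unit time-like $Y\in E$ one has $R_{ab}Y^aY^b=K\{\mu(\ell_aY^a)^2+p\}$, and $\ell_aY^a$ can be made arbitrarily small. The violation of the strong energy condition found in [2] therefore persists for every solution with $p<0$.

\section{Conclusion}

We have found all conformally flat space-times with the source \eqref{T} and $\rho+p\neq0$, in every dimension $n\geq4$. In four dimensions we have also classified those with divergence-free Weyl tensor. The argument rests on the Codazzi equation, which makes one eigenvalue of the Schouten tensor constant along the rays and the other constant on the wave surfaces.

This also explains the value found in [2]. In four dimensions the combination constant along the rays is $\rho+2p$, so a law $p=w\rho$ with a density varying along the rays must have $w=-1/2$. In $n$ dimensions the same argument gives $w=-(n-3)/(n-2)$, which is realized by \eqref{cf} with $B=0$.

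Theorem 2 can equally be read as the classification of the vacuum solutions of Cotton gravity with Ricci type $[(11),2]$ or $[(11)(1,1)]$. Family (i) extends the spherical solutions of [6, 13] to C-metrics with two free functions. Its metrics are conformal to products, in agreement with [16]. Since $\ell$ cannot twist, no Kerr-like extension of these black holes with a twisting null Ricci eigenvector can keep their Ricci type.

The lists in Theorems 2 and 4 apply on an open dense set. Points where one family meets another, or where the expansion passes through zero, are governed by \eqref{can}--\eqref{cod} and the field equations of Section 3, but we give no normal form there. The linear equation in \eqref{f3} has not been solved in closed form. The case $\rho+p=0$, which contains every Einstein space, lies outside the classification.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
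\section*{Appendix A: Curvature of the adapted metric}

Let $n=4$, $\mathcal H=H+W$ and $\hat g=\Omega^2g=2\,du\,dv+\mathcal H\,du^2+\gamma$, and assume \eqref{dep} and \eqref{cod}. Apart from those of $\gamma$, the non-zero Christoffel symbols of $\hat g$ are
\begin{gather*}
\Gamma^v_{uv}=-\Gamma^u_{uu}=\tfrac12\mathcal H_{,v},\qquad \Gamma^v_{uu}=\tfrac12(\mathcal H_{,u}+\mathcal H\mathcal H_{,v}),\qquad \Gamma^v_{ui}=\tfrac12W_{,i},\\
\Gamma^v_{ij}=-\theta\gamma_{ij},\qquad \Gamma^i_{uu}=-\tfrac12D^iW,\qquad \Gamma^i_{uj}=\theta\delta^i_j .
\end{gather*}
They give $\hat R_{vv}=\hat R_{vi}=0$ and
\begin{gather*}
\hat R_{uv}=\tfrac12\mathcal H_{,vv},\qquad \hat R_{ij}=k\gamma_{ij},\qquad \hat R_{ui}=\tfrac12\mathcal H_{,vi}-\theta_{,i},\\
\hat R_{uu}-\mathcal H\hat R_{uv}=-\tfrac12\Delta W-2\theta_{,u}-2\theta^2-\theta\mathcal H_{,v}.
\end{gather*}
Since $\mathcal H_{,v}=H_{,v}-2\theta$, the Schouten tensor has $\hat S_{vv}=\hat S_{vi}=0$ and
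\begin{gather}
\hat S_{uv}=\tfrac16(2\kappa-k),\qquad \hat S_{ij}=\tfrac16(2k-\kappa)\gamma_{ij},\qquad \hat S_{ui}=-\theta_{,i},\nonumber\\
\hat S_{uu}-\mathcal H\hat S_{uv}=-\tfrac14\Delta W-\theta_{,u}-\tfrac12\theta H_{,v}.\label{Suu}
\end{gather}

Let a semicolon denote the covariant derivative of $\hat g$. By the conformal transformation law of the Schouten tensor, \eqref{S} is the Schouten tensor of $g$ if and only if
\begin{equation}\label{conf}
\Omega^2\hat S_{ab}+\Omega\,\Omega_{;ab}-\tfrac12\Omega_{;c}\Omega^{;c}\hat g_{ab}=\alpha(\hat g_{ab}-\gamma_{ab})+\beta\gamma_{ab}+\tfrac12\Omega W\,u_{,a}u_{,b}.
\end{equation}
We have $\Omega_{;vv}=\beta_{,vv}$ and $\Omega_{;vi}=0$. Using the last equation of \eqref{cod} and its $x^i$-derivative, we also have
\begin{gather*}
\Omega_{;c}\Omega^{;c}=|d\beta|^2+|D\alpha|^2+2\Omega\theta\beta_{,v},\qquad \Omega_{;uv}=\tfrac12\Box\beta+\theta\beta_{,v},\\
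\Omega_{;ij}=-D_iD_j\alpha+\theta\beta_{,v}\gamma_{ij},\qquad
\Omega_{;ui}=-\alpha_{,ui}-\tfrac12W_{,i}\beta_{,v}+\theta\alpha_{,i}=\Omega\theta_{,i}.
\end{gather*}
Thus the $vi$ and $ui$ components of \eqref{conf} hold identically. The $vv$ component is $\beta_{,vv}=0$, and the $ij$ and $uv$ components are \eqref{eij} and \eqref{euv}.

For the last component, the same equation of \eqref{cod} and its $u$-derivative give
\begin{align*}
\Omega_{;uu}-\mathcal H\Omega_{;uv}&=\Omega_{,uu}+\tfrac12\mathcal H_{,v}\Omega_{,u}-\tfrac12\mathcal H_{,u}\beta_{,v}-\mathcal H\beta_{,uv}-\tfrac12D\alpha\cdot DW\\
&=\mathcal N+\Omega\theta_{,u}+\tfrac12\Omega\theta H_{,v}-\tfrac14W\Box\beta-\tfrac12D\alpha\cdot DW .
\end{align*}
With \eqref{Suu}, the $uu$ component of \eqref{conf} minus $\mathcal H$ times the $uv$ component is then \eqref{euu}.

For the Weyl tensor, note that $\hat\nabla\partial_v=\frac12\mathcal H_{,v}\,du\otimes\partial_v$. This gives
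\[
\hat R_{viab}=0,\qquad \hat R_{uvij}=0,\qquad \hat R_{uvuv}=-\kappa,\qquad \hat R_{vuui}=\tfrac12\mathcal H_{,vi}=-\theta_{,i}.
\]
The Christoffel symbols also give $(\hat R_{uiuj})^\circ=-\frac12(D_iD_jW)^\circ$. Subtracting the Schouten terms, we find that $\Psi_0=\Psi_1=0$, that $\Psi_2$ is real, and that
\[
\hat C_{uvuv}=-\tfrac13(k+\kappa)=-c\,\Omega,\qquad \hat C_{vuui}=\hat R_{vuui}-\hat S_{ui}=0,\qquad (\hat C_{uiuj})^\circ=-\tfrac12(D_iD_jW)^\circ .
\]
Since the Weyl tensor is conformally invariant, this is \eqref{weyl}.

\begin{thebibliography}{99}\small
\bibitem{1} A. Wang and Y. Wu, Generalized Vaidya solutions, Gen. Rel. Grav. {\bf 31} (1999) 107.
\bibitem{2} Ng. Ibohal, N. Ishwarchandra and K. Yugindro Singh, Exact solutions of Einstein's equations possessing dark energy, arXiv preprint (March 2009).
\bibitem{3} V. Husain, Exact solutions for null fluid collapse, Phys. Rev. D {\bf 53} (1996) R1759.
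\bibitem{4} V. V. Kiselev, Quintessence and black holes, Class. Quantum Grav. {\bf 20} (2003) 1187.
\bibitem{5} N. Ishwarchandra, Ng. Ibohal and K. Yugindro Singh, Reissner-Nordstrom black hole in dark energy background, arXiv:1412.0118.
\bibitem{6} J. Harada, Emergence of the Cotton tensor for describing gravity, Phys. Rev. D {\bf 103} (2021) L121502.
\bibitem{7} C. A. Mantica and L. G. Molinari, Codazzi tensors and their space-times and Cotton gravity, Gen. Rel. Grav. {\bf 55} (2023) 62.
\bibitem{8} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003).
\bibitem{9} S. B. Edgar and G. Ludwig, All conformally flat pure radiation metrics, arXiv:gr-qc/9612059.
\bibitem{10} A. S. Galaev, Conformally flat Lorentzian manifolds with special holonomy groups, arXiv:1011.3977.
\bibitem{11} J. J. Ferrando and J. A. S\'aez, Labeling spherically symmetric spacetimes with the Ricci tensor, arXiv:1701.05023.
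\bibitem{12} M. A. H. MacCallum, Spacetimes with continuous linear isotropies I: spatial rotations, arXiv:2104.11297.
\bibitem{13} M. G\"urses, Y. Heydarzade and \c{C}. \c{S}ent\"urk, Generalized Vaidya spacetime in Cotton and conformal Killing theories, Eur. Phys. J. C {\bf 85} (2025) 1030, arXiv:2508.01827.
\bibitem{14} S. N\'ajera, R. A. Sussman and J. C. Hidalgo, Spherically symmetric solutions with dust and radiation sources in Schouten-Codazzi gravity, arXiv:2610.26775.
\bibitem{15} M. G\"urses, Y. Heydarzade and \c{C}. \c{S}ent\"urk, Wave metrics in the Cotton and conformal Killing gravity theories, arXiv:2409.06257.
\bibitem{16} J. J. Ferrando and J. A. S\'aez, On the classification of type D spacetimes, arXiv:gr-qc/0212086.
\bibitem{17} A. Derdzi\'nski, Riemannian metrics with harmonic curvature on 2-sphere bundles over compact surfaces, Bull. Soc. Math. France {\bf 116} (1988) 133.
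\bibitem{18} J. Podolsk\'y and R. \v{S}varc, Algebraic classification of Robinson--Trautman spacetimes, arXiv:1608.07118.
\bibitem{19} A. Derdzi\'nski, Some remarks on the local structure of Codazzi tensors, Lecture Notes in Math. {\bf 838} (Springer, 1981) 251.
\bibitem{20} R. Tojeiro, Conformal de Rham decomposition of Riemannian manifolds, Houston J. Math. {\bf 32} (2006) 725.
\bibitem{21} \'E. Cartan, La d\'eformation des hypersurfaces dans l'espace conforme r\'eel \`a $n\geq5$ dimensions, Bull. Soc. Math. France {\bf 45} (1917) 57.
\bibitem{22} W. Kinnersley, Field of an arbitrarily accelerating point mass, Phys. Rev. {\bf 186} (1969) 1335.
\end{thebibliography}

\end{document}
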